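\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Fr}{Fr}

\title[Elliptic divisibility sequences and gonality]{Primitive divisors of elliptic divisibility sequences over function fields of bounded gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

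\begin{document}

\begin{abstract}
We determine, up to a factor depending only on the characteristic $p>0$, the optimal Zsigmondy bound for ordinary elliptic divisibility sequences over function fields of gonality at most~$\gamma$.

Naskr\k{e}cki and Streng showed that the optimal bound is $2$ when the $j$-invariant is constant. We remove that hypothesis. Write $n=p^bm$ with $p\nmid m$. We prove that the $n$th term has a primitive divisor as soon as $p^bm^2>c_p\gamma$, whatever the genus, the constant field and the inseparable degree of the $j$-invariant. Conversely, for every $n$ the $n$th term can be trivial over a function field of gonality at most $p^bm^2$. Thus the optimal bound has order $\gamma$, and it has order $\sqrt{\gamma}$ for indices prime to~$p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F=K(C)$ be the function field of a smooth, projective, geometrically irreducible curve $C$ over a field $K$. An elliptic curve $E/F$ and a point $P\in E(F)$ of infinite order determine an \emph{elliptic divisibility sequence}. This is the sequence of effective divisors $D_n=D_{nP}$ on $C$ given by
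\[
v(D_n)=\max\{0,-\tfrac12 v(x_v(nP))\},
\]
where $x_v$ is the $x$-coordinate on a $v$-minimal Weierstrass equation. A valuation is \emph{primitive} for $D_n$ if it occurs in $D_n$ and in no earlier term. At a place of good reduction this means that $P$ reduces to a point of order exactly $n$. An integer $N$ is a \emph{Zsigmondy bound} if all terms with $n>N$ have a primitive valuation.

The existence of a Zsigmondy bound for each sequence goes back to Silverman \cite{Sil88} over $\QQ$, and to Ingram, Mah\'e, Silverman, Stange and Streng \cite{IMSSS} over function fields of characteristic zero. The main problem is to find bounds that are uniform and optimal.

Naskr\k{e}cki and Streng \cite{NS} solved this problem when $j(E)\in K$. One has to exclude \emph{constant} pairs $(E,P)$, that is, pairs isomorphic over $F$ to a pair defined over $K$. For the remaining pairs they prove that $2$ is the optimal Zsigmondy bound if $E$ is ordinary, and they classify the terms that can or must have a primitive valuation if $E$ is supersingular. Here we treat arbitrary $j$-invariants in positive characteristic.

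\subsection{Our results}

When $j(E)$ is non-constant, the bound has to depend on $C$. We show that it depends only on the \emph{gonality} of $C$, the least degree of a non-constant map $C_{\overline K}\to\PP^1$. The gonality is at most $g(C)+1$, and it is at most $\gamma$ for every extension of $K(t)$ of degree $\gamma$. For $n=p^bm$ with $p\nmid m$, put
\[
\nu(n)=p^bm^2 .
\]
This is the number of geometric $n$-torsion points of an ordinary elliptic curve in characteristic $p$.

\begin{thmA}
For every prime $p$ there is a constant $c_p$ with the following property. Let $C$ be a smooth, projective, geometrically irreducible curve of gonality $\gamma$ over a field $K$ of characteristic $p$. Let $E$ be an ordinary elliptic curve over $F=K(C)$, and let $P\in E(F)$ be a point of infinite order such that $(E,P)$ is not constant. If
\[
\nu(n)>c_p\,\gamma,
\]
then $D_n$ has a primitive valuation.

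Conversely, for every $n\ge1$ and every algebraically closed field $K$ of characteristic $p$, there are $C$, $E$, $P$ as above with $\gamma\le\nu(n)$ and $D_n=0$.
\end{thmA}

So, for each single index $n$, the least gonality at which $D_n$ can lack a primitive valuation lies between $\nu(n)/c_p$ and $\nu(n)$. The characteristics $2$ and $3$ are included.

\begin{corB}
Let $N_p(\gamma)$ be the least Zsigmondy bound valid for all sequences as in Theorem~A over curves of gonality at most $\gamma$ in characteristic $p$. Let $N_p'(\gamma)$ be the corresponding bound when only indices prime to $p$ are considered. Then
\[
\gamma/p<N_p(\gamma)\le c_p\gamma,\qquad \tfrac13\sqrt{\gamma}\le N'_p(\gamma)\le\sqrt{c_p\gamma}.
\]
\end{corB}

The proof also gives a form of Lang's height conjecture. Put $\hat h(P)=\lim n^{-2}\deg D_n$, computed over $\overline K(C)$. Write $\deg j$ and $\deg_i j$ for the degree and the inseparable degree of $j(E)\colon C\to\PP^1$.

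\begin{thmC}
In the situation of Theorem~A, suppose that $j(E)\notin K$. Then
\[
\hat h(P)\ \ge\ \frac{\deg j}{c_p\,\gamma\,\min\{\gamma,\deg_i j\}}.
\]
\end{thmC}

Example~\ref{ex:division} shows that the order of this bound is best possible for separable $j$, where the denominator is $c_p\gamma$, and also in general, where it is at most $c_p\gamma^2$.

Two questions are not settled here. We do not find the best value of $c_p$, nor decide whether it can be taken independent of $p$. We also do not prove the analogue of Theorem~A in characteristic zero, where one would take $\nu(n)=n^2$. Our argument makes essential use of Frobenius.

\subsection{Known results}

For non-constant $j$ in positive characteristic, the closest earlier work is that of Naskr\k{e}cki \cite{Nas}. For $p\ge5$ and `tame' curves he gives a Zsigmondy bound depending on $p$, on the genus of $C$ and on $\deg_i j$. For `wild' curves he assumes that $K$ is finite, and the bound depends in addition on $\#K$ and on the Euler characteristic of the elliptic surface. Nguyen-Dang and Nguyen \cite{NN} give a direct proof over global function fields for $p\ge5$ and large $n$ prime to $p$, without a uniform bound.

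Naskr\k{e}cki's bounds rest on the work of Hindry and Silverman \cite{HS} on Lang's conjecture. In characteristic zero, Looper and Yap \cite{LY} and Gao and Gu \cite{GG} have extended that work to abelian varieties, and \cite[\S1.1]{GG} gives an explicit height bound depending only on the dimension and the gonality. The height bound of \cite[\S1.1]{GG} for elliptic curves in characteristic $p$ depends on the genus and on $\deg_i j$. For torsion points in characteristic $p$, a bound in terms of $p$ and the gonality is due to Poonen \cite{Poo}.

\subsection{Overview and main ideas of the proof}

After an extension of bounded degree, a pair $(E,P)$ is a map from $C$ to one fixed rational elliptic surface $S$. Let $d$ be the degree of $C$ over the base of $S$, let $h$ be the height of $P$, and let $g$ be the genus of $C$. Section~\ref{sec:surface} sets up the intersection theory.

Section~\ref{sec:genus} shows that a curve on $S$ with a function of degree $\gamma$ has arithmetic genus at most $5d+O(\gamma h)$. This uses Reider's method \cite{Rei,BS}, which is available in characteristic $p$ by a theorem of Shepherd-Barron \cite{SB}; see also \cite{Ter}.

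Section~\ref{sec:heights} contains the main step. On a supersingular fibre, a power of Frobenius equals multiplication by an integer. Hence suitable multiples of the Frobenius conjugates of $P$ define curves that meet above all supersingular points, and their functions of small degree agree there. Gluing these curves gives a curve of small gonality and very large arithmetic genus, so $d=O(\gamma h)$. The use of supersingular points to bound gonality goes back to Ogg \cite{Ogg}, and the comparison of a point with its Frobenius conjugates recalls Dobrowolski's method \cite{Dob}. When $j$ is highly inseparable the inequality $d=O(\gamma h)$ can fail. We show that in this case the point and the function descend together along the Verschiebung. This descent accounts for the factor $p^b$ in $\nu(n)$.

In Section~\ref{sec:places} we count the places where $P$ has order $n$. Multiplicities are controlled by differentiating a point on a Frobenius twist. This idea comes from Voloch's $p$-descent \cite{Vol}, and it was applied to tangencies by Ulmer and Voloch \cite{UV}. Indices divisible by $p$ are handled by subtracting a $p$-torsion point, as in \cite{NN}.

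Section~\ref{sec:examples} gives the examples, and Section~\ref{sec:proofs} completes the proofs.

\section{Points as curves on a modular surface}\label{sec:surface}

In Sections \ref{sec:surface}--\ref{sec:places}, the field $K$ is algebraically closed, uncountable and of characteristic $p>0$. Function fields are function fields of curves over $K$. The letter $c$ denotes a positive constant depending only on $p$, not always the same, and $A\ll B$ means $A\le cB$.

\subsection{The surface}

Let $E_t$ be the elliptic curve
\[
\begin{aligned}
X^3+Y^3+Z^3&=tXYZ,\quad O=(1:-1:0), &&\text{if }p\ne3,\\
y^2+(1-t)xy-ty&=x^3-tx^2 &&\text{if }p=3.
\end{aligned}
\]
These are the universal curves with full level $3$ structure and with a point of order $5$, respectively. Let $S\to\PP^1$ be the minimal regular model, $O$ the zero section, $\Phi$ the class of a fibre, and $\Delta$ the sum of the singular fibres. We use the following standard facts; see \cite{DR,KM}.
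\begin{enumerate}
\item[(S1)] The surface $S$ is rational and defined over $\FF_p$. It has four singular fibres, all multiplicative. We have $O^2=-1$ and $K_S=-\Phi$, and the relative dualizing sheaf is $\cO(\Phi)$.
\item[(S2)] The invariant $j(E_t)$ is a separable function of $t$ of degree $12$. An elliptic curve with non-constant $j$-invariant over a function field becomes isomorphic to some $E_t$ over a separable extension of degree at most $24$.
\item[(S3)] There are $p-1$ supersingular fibres, and they lie over simple zeros of the Hasse invariant.
\end{enumerate}
We write $\Fr\colon E_t\to E_{t^p}$ and $V\colon E_{t^p}\to E_t$ for Frobenius and Verschiebung. For non-constant $t$, the isogeny $V$ is separable. Note also that
\begin{equation}\label{eq:noptorsion}
E_t\text{ has no point of order $p$ over a separable extension of }K(t).
\end{equation}
Indeed, dividing by such a point would exhibit $E_t$ as a Frobenius twist, so that $j(E_t)$ would be a $p$th power.

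\subsection{Degrees and heights}

Let $F=K(C)$ and $t\in F\setminus K$. A point $P\in E_t(F)$ is the same as a morphism $f\colon C\to S$ lying over $t$. Put
\[
d(P)=[F:K(t)],\qquad h(P)=\hat h(P),
\]
with $h(P)=0$ for torsion points. Both numbers are multiplied by $[F':F]$ under a finite extension $F'/F$, and an isogeny multiplies $h$ by its degree. The curve $E_t$ is semistable over $F$ with discriminant of degree $12d(P)$. A fibre of type $I_r$ contributes between $0$ and $r/4$ to Shioda's height formula \cite[Theorem~8.6]{Shi}. So for $P$ of infinite order we have $h(P)>0$ and
\begin{equation}\label{eq:shioda}
n^2h(P)-d(P)\le\deg D_{nP}\le n^2h(P)+\tfrac12d(P).
\end{equation}

An irreducible horizontal curve $B\subset S$ carries a tautological point over $K(B)$. This defines $d(B)$ and $h(B)$, and we extend both additively to sums of curves. We call $B$ \emph{torsion} or \emph{non-torsion} according to the nature of that point. There are countably many torsion curves. If $f$ has degree $\delta$ onto its image $B$, then $d(P)=\delta d(B)$ and $h(P)=\delta h(B)$. Moreover the gonality of $K(B)$ is at most that of $F$ \cite[Proposition~A.1]{Poo}.

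A place of $F$ is \emph{ordinary} if $E_t$ has good ordinary reduction there. At most $(p+3)d(P)$ places are not ordinary.

\subsection{Resolving multiplication}

Let $M\ge1$. Formally along a singular fibre, $S$ is a quotient of the toric surface whose fan has rays through the points $(i,1)$, $i\in\ZZ$, and multiplication by $e$ is induced by $(x,y)\mapsto(ex,y)$; see \cite[VII]{DR}. By repeatedly blowing up nodes of the singular fibres we can insert the rays through all $(i/M,1)$. We get a smooth rational surface $X_M$ on which $[e]$ is a morphism $X_M\to S$ for every $e\mid M$. This morphism sends each component of a singular fibre onto a component or to a node, so $[e]^*O$ is horizontal.

Blowing up nodes preserves the log canonical class $K_S+\Delta=3\Phi$. The divisor $O+\Phi$ is nef with square $1$, so $H=[M]^*(O+\Phi)$ is nef and $H^2=H\cdot\Phi=M^2$. Let $\Gamma$ be a sum of non-torsion curves, identified with its strict transform on $X_M$. Using \eqref{eq:shioda} we get
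\begin{equation}\label{eq:degrees}
K_{X_M}\cdot\Gamma\le3d(\Gamma),\qquad M^2h(\Gamma)\le H\cdot\Gamma\le M^2h(\Gamma)+\tfrac32d(\Gamma).
\end{equation}

Put $\Theta=(H-\frac12\Phi)/M^2$. Then $\Theta^2=\Phi^2=0$ and $\Theta\cdot\Phi=1$, and $\Theta\cdot\Gamma\to h(\Gamma)$ as $M\to\infty$. Let $Y^\perp$ be the component of a class $Y$ orthogonal to $\Theta$ and $\Phi$. Then
\begin{equation}\label{eq:hodge}
Y\cdot Y'=(Y\cdot\Phi)(Y'\cdot\Theta)+(Y\cdot\Theta)(Y'\cdot\Phi)+Y^\perp\cdot Y'^\perp,
\end{equation}
and the last term is a negative semidefinite form by the Hodge index theorem.

\section{Upper bounds for the genus}\label{sec:genus}

\begin{definition}
An \emph{admissible curve} is a reduced projective curve $\Gamma$, possibly reducible, with a finite birational morphism onto a union of non-torsion curves of $S$, such that $\Gamma$ is smooth at all points above $\Delta$. We write $d(\Gamma)$ and $h(\Gamma)$ for the invariants of the image, and $p_a(\Gamma)=1-\chi(\cO_\Gamma)$.
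\end{definition}

The morphism from an admissible curve to $S$ lifts to every $X_M$.

\begin{lemma}\label{lem:adjunction}
An admissible curve satisfies $p_a(\Gamma)-1\le\frac32d(\Gamma)+d(\Gamma)h(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the image in $X_M$. By adjunction, \eqref{eq:degrees} and \eqref{eq:hodge},
\[
2p_a(\Gamma)-2\le K_{X_M}\cdot\Gamma'+\Gamma'^2\le 3d(\Gamma)+2d(\Gamma)(\Theta\cdot\Gamma').
\]
Now let $M\to\infty$.
\end{proof}

The next lemma is a standard form of Reider's theorem; compare \cite{BS,Ter}. We recall the proof.

\begin{lemma}\label{lem:reider}
Let $X$ be a smooth projective rational surface and $L$ a nef divisor. Let $Z\subset X$ be a subscheme of length $\gamma$ contained in the smooth locus of a curve. Suppose that $L^2>4\gamma$, and that $L\cdot B>2\gamma$ for every irreducible curve $B$ meeting $Z$. Then $H^0(X,K_X+L)\to H^0(Z,K_X+L)$ is surjective.
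\end{lemma}

\begin{proof}
Otherwise let $Z'\subset Z$ be minimal among the subschemes for which surjectivity fails. It is a local complete intersection with the Cayley--Bacharach property. So there is a locally free extension $0\to\cO\to\mathcal V\to\mathcal I_{Z'}(L)\to0$ by \cite[Theorem~5.1.1]{HL}, and $c_1(\mathcal V)^2>4c_2(\mathcal V)$.

On a rational surface in any characteristic, a rank two bundle with $c_1^2>4c_2$ is Bogomolov unstable \cite{SB}. This means that there is an exact sequence
\[
0\to\cO(L-G)\to\mathcal V\to\mathcal I_W(G)\to0
\]
with $W$ finite and $L-2G$ in the positive cone. In particular $2L\cdot G\le L^2$. Thus $L\cdot(L-G)>0$, and $\cO(L-G)$ does not map into $\cO$. So we may take $G$ effective and containing $Z'$. Comparing second Chern classes gives $L\cdot G-G^2\le\gamma$. The Hodge index theorem gives $G^2\le(L\cdot G)^2/L^2\le\frac12L\cdot G$. Hence $L\cdot G\le2\gamma$, which contradicts the hypothesis.
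\end{proof}

The hypothesis of the following lemma will be proved in Proposition~\ref{prop:heights}(1), using only Lemma~\ref{lem:adjunction} from this section.

\begin{lemma}\label{lem:gonalgenus}
Suppose that $h(B)\gg1$ for all non-torsion curves $B\subset S$. Let $\Gamma$ be an admissible curve with a finite morphism $\pi\colon\Gamma\to\PP^1$ of degree $\gamma$. Then
\[
p_a(\Gamma)-1\le5d(\Gamma)+c\gamma h(\Gamma).
\]
\end{lemma}

\begin{proof}
Choose $M$ with $M^2\ll\gamma$ such that $M^2>4\gamma$ and $M^2h(B)>2\gamma$ for all non-torsion $B$. Since $K$ is uncountable, we can choose a fibre $Z$ of $\pi$ that embeds in the smooth locus of the image of $\Gamma$ in $X_M$ and avoids all singular fibres and all torsion curves. An irreducible curve meeting $Z$ is then a smooth fibre or a non-torsion curve. By \eqref{eq:degrees}, Lemma~\ref{lem:reider} applies with $L=H$.

Let $\Lambda$ be the pull-back of $\cO(K_{X_M}+H)$ to $\Gamma$. We have shown that the vector bundle $\pi_*\Lambda$ on $\PP^1$ is generated by global sections at one point. So it is a sum of line bundles of non-negative degree, and
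\[
0\le\chi(\Gamma,\Lambda)=\deg\Lambda+1-p_a(\Gamma).
\]
Finally, $\deg\Lambda\le\frac92d(\Gamma)+M^2h(\Gamma)$ by \eqref{eq:degrees}.
\end{proof}

\section{Lower bounds for the height}\label{sec:heights}

\subsection{Gluing along the supersingular fibres}

\begin{lemma}\label{lem:gluing}
Let $B\subset S$ be a non-torsion curve that is separable over the $t$-line, and suppose that $K(B)$ has gonality at most $\gamma$. Then there is an admissible curve $\Gamma$ with a finite morphism to $\PP^1$ of degree $\ll\gamma$ such that
\[
d(B)\le d(\Gamma)\ll d(B),\qquad h(\Gamma)\ll h(B),\qquad p_a(\Gamma)-1\ge6d(\Gamma).
\]
\end{lemma}

\begin{proof}
Some power of the Frobenius endomorphism of a supersingular curve over a finite field is a positive integer. So there is a power $\ell$ of $p$, depending only on $p$, such that every supersingular fibre of $S$ is defined over $\FF_q$ with $q=\ell^2$ and has $q$-Frobenius $[\ell]$. Let $w$ be the least power of $p$ with $w\ge14$, and put $s=2w^2-1$.

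Let $f\colon C\to S$ be the normalization of $B$, let $\pi\colon C\to\PP^1$ be non-constant of degree at most $\gamma$, and write $d=d(B)$. For $0\le i\le s$, let $(C_i,f_i,\pi_i)$ be the base change of $(C,f,\pi)$ along the automorphism $x\mapsto x^{q^i}$ of $K$. The map $f_i$ has the same degree $d$ and height $h(B)$ as $f$. Let $\varphi_i\colon C_i\to C_s$ be the relative Frobenius, of degree $q^{s-i}$, and define
\[
\psi_i=\bigl([\ell^{s-i}]\circ f_i,\ \pi_s\circ\varphi_i\bigr)\colon C_i\longrightarrow S\times\PP^1 .
\]

The map $[\ell^{s-i}]\circ f_i$ is birational onto its image. Otherwise two distinct conjugates over $K(t)$ of the point $f_i$ would differ by a point of $p$-power order, contradicting \eqref{eq:noptorsion}. The image has height $\ell^{2(s-i)}h(B)$, so the $s+1$ images are distinct. Let $\Gamma$ be the union of the curves $\psi_i(C_i)$, normalized at all points not lying over a supersingular fibre. Then $\Gamma$ is admissible, with $d(\Gamma)=(s+1)d$ and $h(\Gamma)\ll h(B)$. Its projection to $\PP^1$ is finite of degree $\ll\gamma$.

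Let $\Sigma_i\subset C_i$ be the pull-back of the sum of the supersingular fibres, a divisor of degree $(p-1)d$. The map $\varphi_i$ sends the scheme $\Sigma_i$ into $\Sigma_s$. The map $f_s\circ\varphi_i$ is $f_i$ followed by the $q^{s-i}$-Frobenius of $S$, and this Frobenius equals $[\ell^{s-i}]$ on the supersingular fibres. Therefore
\begin{equation}\label{eq:agree}
\psi_i=\psi_s\circ\varphi_i\quad\text{on the scheme }\Sigma_i.
\end{equation}
Write $\cO$ for the structure sheaf of $S\times\PP^1$, and let $\mathfrak a$ be the kernel of $\cO\to\psi_{s*}\cO_{\Sigma_s}$. It has colength at most $(p-1)d$, and by \eqref{eq:agree} it pulls back into $\cO_{C_i}(-\Sigma_i)$ for every $i$. Let $\mathfrak a^{[w]}$ be the ideal generated by the $w$th powers of the local sections of $\mathfrak a$. Frobenius is flat on a smooth threefold, so $\mathfrak a^{[w]}$ has colength at most $w^3(p-1)d$. The map
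\[
\cO\longrightarrow\bigoplus_{i=0}^s\psi_{i*}\cO_{w\Sigma_i}
\]
kills $\mathfrak a^{[w]}$, and its target has length $(s+1)w(p-1)d$. So its cokernel has length at least
\[
(s+1-w^2)\,w(p-1)d\ \ge\ 7(s+1)d .
\]
Over the supersingular fibres, $\cO_\Gamma$ is the image of $\cO$ in $\bigoplus\psi_{i*}\cO_{C_i}$. Hence $\cO_\Gamma$ has colength at least $7(s+1)d$ in its normalization, and
\[
p_a(\Gamma)-1\ge(s+1)(g(C)-1)+7(s+1)d\ge6d(\Gamma).\qedhere
\]
\end{proof}

\subsection{Frobenius twists}

Let $k$ be the least integer with $p^k\ge20$. Given a transcendental element $u$, write $E_a$ for $E_t$ with $t=u^{p^a}$. Let $I$ be the extension of $K(u)$ generated by the kernel of $V^k\colon E_k\to E_0$, a cyclic group of order $p^k$. This extension is separable of degree at most $p^k$, and the genus of $I$ depends only on $p$. By twisting, the kernel of $V^i\colon E_a\to E_{a-i}$ is cyclic of order $p^i$ and consists of $I$-rational points whenever $i\le\min\{a,k\}$.

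Let $F\supset I$ be a function field of genus $g$ with $u\notin F^p$, and write $\deg u=[F:K(u)]$. For $a\ge1$, call a point of $E_a(F)$ \emph{free} if it does not lie in the subgroup $\Fr E_{a-1}(F)=E_a(F^p)$.

\begin{lemma}\label{lem:free}
Let $a\ge1$ and let $R\in E_a(F)$ be free.
\begin{enumerate}
\item If $p\nmid m$, then $mR$ is free.
\item If $a\ge2$, then $VR$ is free, and no point of $\ker V\subset E_a(F)$ is free.
\item The non-zero points of $\ker V\subset E_1(F)$ are free.
\item We have $\sum_v\max\{v(D_R)-1,0\}\le2g-2+4\deg u-d(R)$. In particular, the right-hand side is non-negative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subgroup $\Fr E_{a-1}(F)$ contains $pE_a(F)$.

(2) The isogeny $V\colon E_a\to E_{a-1}$ is separable and defined over $F^p$. So an $F$-rational preimage of an $F^p$-rational point is $F^p$-rational.

(3) If $\Fr Q$ is a non-zero point of $\ker V$, then $Q\in E_0(F)$ has order $p$. This contradicts \eqref{eq:noptorsion}.

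(4) Let $f\colon C\to S$ correspond to $R$, and let $A$ be the reduced divisor $f^{-1}(\Delta)$. It has degree at most $4\deg u$. The map $f^*\Omega^1_S(\log\Delta)\to\Omega^1_C(A)$ is non-zero because $R$ is free. It kills the forms coming from the $t$-line because $t\in F^p$. So it factors through the pull-back of the relative dualizing sheaf, which has degree $d(R)$. The resulting map of line bundles has $2g-2+\deg A-d(R)$ zeros. Near a point of $O$, the relative dualizing sheaf is generated by $dz$, where $z$ is a local equation of $O$. Hence the map vanishes to order at least $v(D_R)-1$ at $v$.
\end{proof}

\subsection{Descent}

\begin{definition}\label{def:datum}
A \emph{datum} $(F,u,a,P,\pi)$ consists of a function field $F\supset I$ with $u\notin F^p$, an integer $a\ge0$, a point $P\in E_a(F)$ of infinite order, and a function $\pi\in F\setminus K$. Its invariants are
\[
d=d(P)=p^a\deg u,\qquad h=h(P),\qquad\gamma=[F:K(\pi)],\qquad g=g(F).
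\]
\end{definition}

Consider the following operations on data.
\begin{enumerate}
\item[(R1)] If $F\ne I(P,\pi)$, replace $F$ by $I(P,\pi)$. This divides $d$, $h$ and $\gamma$ by the same integer.
\item[(R2)] If $a\ge1$ and $P=\Fr P'$ with $P'\in E_{a-1}(F)$, replace $(a,P)$ by $(a-1,P')$. This divides $d$ and $h$ by $p$ and preserves $\gamma$.
\item[(R3)] If $a\ge1$ and $F=I(P,\pi)\ne I(VP,\pi)$, replace $(F,a,P)$ by $(I(VP,\pi),a-1,VP)$.
\end{enumerate}
In (R3), the field $F$ is Galois over $I(VP,\pi)$, and $\sigma\mapsto\sigma P-P$ identifies the Galois group with $\ker V$. So (R3) divides $d$ by $p^2$, divides $\gamma$ by $p$, and preserves $h$.

Each operation lowers $a$ or $\deg u$ and raises neither. After finitely many steps we reach a datum to which no operation applies, and we call such a datum \emph{reduced}. In a reduced datum we have $F=I(P,\pi)$, and $P$ is free if $a\ge1$. Moreover
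\begin{equation}\label{eq:generate}
F=I(V^kP,\pi)\qquad\text{if }a\ge k.
\end{equation}
Indeed, $F$ is Galois over $I(V^kP,\pi)$, with group embedded in the cyclic group $\ker V^k$. If this group were non-trivial, then its element of order $p$ would fix $I(VP,\pi)$, and (R3) would apply.

Part (1) of the next proposition is a Lehmer-type inequality in the sense of \cite{Sil24}. We need it in order to apply Lemma~\ref{lem:gonalgenus}.

\begin{proposition}\label{prop:heights}\leavevmode
\begin{enumerate}
\item Every non-torsion curve $B\subset S$ has $h(B)\gg1$.
\item Every reduced datum satisfies $d\ll\gamma h$ and $g\ll\gamma h$.
\end{enumerate}
\end{proposition}

\begin{proof}
We run one argument twice. In the first run the datum is reduced with $\pi=u$, and we put $\beta=d$. In the second run part (1) is known, the datum is any reduced datum, and we put $\beta=\gamma$. All admissible curves $\Gamma$ below have $d(\Gamma)\ll d$ and a finite morphism to $\PP^1$ of degree $\ll\gamma$. So they satisfy
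\begin{equation}\label{eq:both}
p_a(\Gamma)-1\le5d(\Gamma)+c\beta h(\Gamma),
\end{equation}
by Lemma~\ref{lem:adjunction} in the first run and by Lemma~\ref{lem:gonalgenus} in the second. We prove that $d\ll\beta h$ in both runs.

\emph{Step 1: the genus of $F$.} Let $P'=P$, or let $a>k$ and $P'=V^kP$. We claim that
\begin{equation}\label{eq:genusF}
g-1\le5d(P')+c\beta h(P')+c\deg u.
\end{equation}
By \eqref{eq:generate} and Lemma~\ref{lem:free}(2), we have $F=I(P',\pi)$, and $P'$ is free or lies on $E_0$. Let $B\subset S$ be the image of $P'$ and put $F_0=K(B)\subset F$. Then $F_0\not\subset F^p$, so $F/F_0$ is separable. As $u$ is purely inseparable over $F_0$, it lies in $F_0$. Put $F_1=F_0(\pi)$. Then $F=F_1I$ and $[F:F_1]\le p^k$.

Castelnuovo's inequality \cite[Theorem~3.11.3]{Sti} says that a compositum of two function fields, of genera $g_1,g_2$ and of indices $n_1,n_2$ in the compositum, has genus at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$. Applying it to $F=F_1I$ and to $F_1=F_0K(\pi)$ gives
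\begin{align*}
g-1&\le[F:F_1]\,(g(F_1)-1)+c\deg u\\
&\le[F:F_0]\,(g(F_0)-1)+([F_1:F_0]-1)\gamma+c\deg u .
\end{align*}
By \eqref{eq:both} for the normalization of $B$, the first term is at most $5d(P')+c\beta h(P')$. In the first run $F_1=F_0$, so the second term vanishes. In the second run $[F_1:F_0]\le[F:F_0]\ll[F:F_0]\,h(B)=h(P')$. This proves \eqref{eq:genusF}.

\emph{Step 2: large $a$.} Suppose that $a>k$. The point $V^kP$ has degree $d/p^k\le d/20$ and height $p^kh$. Lemma~\ref{lem:free}(4) for $P$ and \eqref{eq:genusF} for $V^kP$ give
\[
\frac d2-\frac{2d}{p^a}\ \le\ g-1\ \le\ \frac d4+c\beta h+\frac{cd}{p^a}.
\]
So there is $a_0>k$, depending only on $p$, such that $d\ll\beta h$ whenever $a\ge a_0$.

\emph{Step 3: small $a$.} Suppose that $a<a_0$, and let $B$ be the image of $V^aP\in E_0(F)$. It is separable over the base, because $F/K(u)$ is separable. Apply \eqref{eq:both} to the curve $\Gamma$ of Lemma~\ref{lem:gluing}. We get $d(B)\le d(\Gamma)\ll\beta h(B)$. Multiplying by $[F:K(B)]$ gives $d/p^a\ll\beta p^ah$, so again $d\ll\beta h$.

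\emph{Conclusion.} The first run shows that $h\gg1$ for reduced data with $\pi=u$. Given a non-torsion curve $B$, write $t=u^{p^a}$ with $u\in K(B)\setminus K(B)^p$, adjoin $I$, and take $\pi=u$. This multiplies the height by at most $p^k$, and the operations (R1)--(R3) do not increase it. This proves (1). The second run now gives $d\ll\gamma h$, and \eqref{eq:genusF} with $P'=P$ gives $g\ll\gamma h$.
\end{proof}

\section{Places where a point has prescribed order}\label{sec:places}

\subsection{Free points and orders prime to \texorpdfstring{$p$}{p}}

\begin{lemma}\label{lem:count}
Let $F\supset I$ have genus $g$, with $u\notin F^p$. Let $a\ge1$, let $R\in E_a(F)$ be free and of infinite order, and let $p\nmid m$. If there is no ordinary place at which $R$ has order $m$, then
\[
m^2h(R)\ll d(R)+g .
\]
\end{lemma}

\begin{proof}
Write $d=d(R)$ and $h=h(R)$, and put
\[
N=\sum_{e\mid m}\mu(m/e)\deg D_{eR},\qquad J=\sum_{e\mid m}\mu(m/e)e^2\ \ge\ \frac{m^2}{\zeta(2)} .
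\]
Multiplication by an integer prime to $p$ preserves valuations in the formal group. So $N$ is the sum of $v(D_{mR})$ over the places $v$ that are primitive for $D_{mR}$. None of these places is ordinary, so there are at most $(p+3)d$ of them. Parts (1) and (4) of Lemma~\ref{lem:free} now give
\begin{equation}\label{eq:Nupper}
N\ll d+g.
\end{equation}

For a lower bound we work on $X_M$ with $m\mid M$. The divisor $T=\sum_{e\mid m}\mu(m/e)[e]^*O$ is the closure of the set of points of order exactly $m$ on the generic fibre, and $T\cdot\Phi=J$. A non-zero torsion section of order prime to $p$ does not meet the zero section. Hence $[e]^*O\cdot T=0$ for the proper divisors $e$ of $m$, while $[m]^*O\cdot T=JO^2=-J$. So $T^2=-J$. Also $H\cdot T=J\,(O+\Phi)\cdot O=0$. Thus $\Theta\cdot T=-J/(2M^2)$, and \eqref{eq:hodge} gives $-(T^\perp)^2\le J$.

Let $B$ be the image of $R$, put $\delta=[F:K(B)]$, and let $\Gamma=\delta B$. Then $N=T\cdot\Gamma$. By adjunction and \eqref{eq:degrees} we have $B^2\ge-2-3d(B)\ge-5d(B)$, so
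\[
-(\Gamma^\perp)^2\le2d\,(\Theta\cdot\Gamma)+5\delta d .
\]
Proposition~\ref{prop:heights}(1) gives $\delta\ll h$. Apply the Cauchy--Schwarz inequality to the last term of \eqref{eq:hodge} and let $M\to\infty$. We find
\[
N\ge Jh-c\sqrt{Jhd}.
\]
Together with \eqref{eq:Nupper} this gives $Jh\ll d+g$.
\end{proof}

\subsection{Arbitrary points and orders}

\begin{proposition}\label{prop:order}
Let $(F,u,a,P,\pi)$ be a datum and $n\ge1$. If there is no ordinary place at which $P$ has order $n$, then $\nu(n)\ll\gamma$.
\end{proposition}

\begin{proof}
On an ordinary elliptic curve over $K$, the map $\Fr$ is bijective on points. The map $V$ is bijective on the prime-to-$p$ torsion, and it is surjective with kernel of order $p$ on the $p$-power torsion $\QQ_p/\ZZ_p$. So if the order of $VQ$ is divisible by $p$, then the order of $Q$ is $p$ times as large. If $VQ$ has order $m$ prime to $p$, then one of its preimages has order $m$ and the other $p-1$ have order $pm$.

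\emph{Step 1: passing to a reduced datum.} The operations (R1) and (R2) preserve the hypothesis and do not increase $\gamma$. For (R3), put $n'=n/p$ if $p\mid n$ and $n'=n$ otherwise. Suppose that $VP$ had order $n'$ at an ordinary place of $I(VP,\pi)$. As $V$ is \'etale there, this place has $p$ extensions to $F$, and at these $P$ reduces to the $p$ different preimages of the reduction of $VP$. One of them has order $n$, a contradiction. So the new datum satisfies the hypothesis for $n'$. Since $\nu(n')\ge\nu(n)/p$ and $\gamma$ is divided by $p$, the ratio $\nu(n)/\gamma$ does not decrease. We may therefore assume that the datum is reduced.

\emph{Step 2: passing to an order prime to $p$.} Write $n=p^bm$ with $p\nmid m$. For $i\ge1$, let $\varepsilon_i$ generate $\ker V\subset E_i(F)$. It has order $p$ at every ordinary place. Define
\[
R_0=\begin{cases}
P&\text{if }b=0<a,\\
\Fr P&\text{if }b=0=a,\\
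V^{b-1}P-\varepsilon_{a-b+1}&\text{if }1\le b\le a,\\
\Fr(p^{b-a-1}V^aP)-\varepsilon_1&\text{if }b>a.
\end{cases}
\]
By the remarks at the start of the proof, if $R_0$ has order $m$ at an ordinary place, then $P$ has order $n$ there. In all cases
\[
h(R_0)\ge p^{b-1}h,\qquad d(R_0)\le pd .
\]
By Lemma~\ref{lem:free}(2), the point $R_0$ is free or lies on $E_1$.

\emph{Step 3: passing to a free point.} If $R_0$ is free, put $R=R_0$ and $F'=F$. Otherwise $R_0=\Fr Q$ with $Q\in E_0(F)$. Choose $R\in E_1(\overline F)$ with $VR=Q$, and put $F'=F(R)$, a separable extension of degree $1$ or $p$. By Lemma~\ref{lem:free}(3), at least one of $R$ and $R+\varepsilon_1$ is free over $F'$, so we may assume that $R$ is free. As $pR=R_0$, the point $R_0$ has order $m$ wherever $R$ does.

We bound the genus of $F'$. At a place of multiplicative reduction, $V$ is the map $F_v^*/q^{p\ZZ}\to F_v^*/q^{\ZZ}$ of Tate curves induced by the identity. This map is surjective, so the place splits in $F'$. At a place $v$ of good reduction, $V^{-1}(Q)$ is a torsor under the finite flat group scheme $\ker V$. Its discriminant has valuation $p$ times that of the Hasse invariant of $E_0$. So the discriminant of $F'/F$ has degree at most $p(p-1)\deg u$, and the Riemann--Hurwitz formula gives $g(F')\ll g+d$.

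In both cases $R$ is free, it has order $m$ at no ordinary place of $F'$, and
\[
h(R)\ge p^{b-3}h,\qquad d(R)+g(F')\ll d+g .
\]
Lemma~\ref{lem:count} and Proposition~\ref{prop:heights}(2) now give
\[
p^bm^2h\ll m^2h(R)\ll d+g\ll\gamma h .
\]
Dividing by $h$ finishes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

To obtain a trivial term we divide an integral point. For the $p$-part of the index it is enough to divide by the Verschiebung, whose degree is only $p$.

\begin{example}\label{ex:division}
Let $K$ be any algebraically closed field of characteristic $p$. Reducible and cuspidal cubics have codimension two in the space of plane cubics. So a general pencil of cubics gives a rational elliptic surface all of whose singular fibres have type $I_1$. Let $E^*/K(t)$ be the generic fibre. Its $j$-invariant is separable of degree $12$, and in particular $E^*$ is ordinary. Two base points of the pencil give disjoint sections $O$ and $Q$. Thus $D_Q=0$, and $\hat h(Q)=1$ by Shioda's formula.

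Let $n=p^bm$ with $p\nmid m$, and let $E$ be the $p^b$-Frobenius twist of $E^*$. The isogeny $mV^b\colon E\to E^*$ is separable of degree $\nu(n)$. Choose $P$ with $mV^bP=Q$ and put $F=K(t)(P)$. Then $P$ has infinite order, and the gonality of $F$ is at most $[F:K(t)]\le\nu(n)$.

We have $nP=\Fr^bQ$. Since $E^*$ is semistable, its minimal equations remain minimal after Frobenius twist and after base change. The point $Q$ is integral on these equations, so $nP$ is integral at every place of $F$. Hence $D_n=0$.

Finally, $\hat h(P)=[F:K(t)]/\nu(n)$ and $\deg j=12p^b[F:K(t)]$, so
\[
\frac{\deg j}{\hat h(P)}=12\,p^b\,\nu(n),\qquad\deg_ij=p^b .
\]
Put $\gamma=\nu(n)$, which is an upper bound for the gonality. The ratio above equals $12\gamma$ if $n=m$, and it equals $12\gamma^2$ if $n=p^b$. This proves the assertions made after Theorem~C.
\end{example}

\section{Proof of the main theorems}\label{sec:proofs}

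We return to an arbitrary field $K$ of characteristic $p$. The following lemma removes the field extensions made above. The argument is that of \cite[Lemma~4.4]{NS}.

\begin{lemma}\label{lem:transfer}
Let $P\in E(F)$ have infinite order. Let $v'$ be a discrete valuation, trivial on $K$, of an extension of $F$. Suppose that $E$ has good reduction at $v'$ and that $P$ reduces to a point of order $n\ge5$. Then $D_n$ has a primitive valuation.
\end{lemma}

\begin{proof}
The valuation $v'$ is non-trivial on $F$, as otherwise $P$ would be a torsion point. Let $v$ be the corresponding place of $F$. If $E$ has good reduction at $v$, then $v$ is primitive for $D_n$.

Otherwise $E$ has additive reduction at $v$. A $v$-minimal equation is then related to a $v'$-minimal one by a change of variables with $x=w^2x'+r$, where $v'(w)>0$ and $r$ reduces to the $x$-coordinate of the singular point. The singular point is the only point of the reduced curve with that $x$-coordinate. So if a point has non-singular reduction at $v$, then $v'(x-r)\le0$ at that point, and it reduces to $O$ at $v'$. At an additive place, $P$ has order at most $4$ in the component group, over any residue field \cite[Lemma~4.1(3)]{NS}. Hence $n\le4$, a contradiction.
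\end{proof}

\begin{proof}[Proof of Theorem A]
We take $c_p\ge16$, so that the hypothesis implies $n\ge5$. If $j(E)\in K$, then $D_n$ has a primitive valuation by \cite[Theorem~A]{NS}. So suppose that $j(E)\notin K$.

Extend $K$ to an uncountable algebraically closed field $K'$. Then $K'(C)$ has a function $\pi$ of degree $\gamma$. By (S2), after a separable extension of degree at most $24$ we have $E=E_t$. Write $t=u^{p^a}$, where $u$ is not a $p$th power, and adjoin $I$. We obtain a datum over a separable extension of $K'(C)$ of degree at most $24p^k$, in which $\pi$ has degree $\gamma'\le24p^k\gamma$. If $c_p$ is large enough, then Proposition~\ref{prop:order} gives a place of good reduction at which $P$ has order $n$. Now apply Lemma~\ref{lem:transfer}.

The converse is Example~\ref{ex:division}.
\end{proof}

\begin{proof}[Proof of Corollary B]
The upper bounds hold because $\nu(n)\ge n$ for all $n$ and $\nu(n)=n^2$ for $p\nmid n$. For the lower bounds, apply the converse in Theorem~A to the largest power of $p$ that is at most $\gamma$, and to the largest integer prime to $p$ that is at most $\sqrt\gamma$.
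\end{proof}

\begin{proof}[Proof of Theorem C]
Take the datum constructed in the proof of Theorem~A. It satisfies $12d/h=\deg j/\hat h(P)$ and $p^a=\deg_ij$. Pass to a reduced datum, and let $i$ be the number of times that (R3) is used. Then $p^i\le\min\{\gamma',p^a\}$, and in the reduced datum $\pi$ has degree at most $\gamma'/p^i$. The ratio $d/h$ is unchanged by (R1) and (R2), and it is divided by $p^2$ in (R3). So Proposition~\ref{prop:heights}(2) gives
\[
\frac dh\ \ll\ p^{2i}\,\frac{\gamma'}{p^i}\ \ll\ \gamma\min\{\gamma,\deg_ij\}.
\]
This proves the theorem, after enlarging $c_p$ if necessary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M.~Beltrametti and A.~J. Sommese, \emph{Zero cycles and $k$th order embeddings of smooth projective surfaces}, in: Problems in the theory of surfaces and their classification, Sympos. Math. XXXII, Academic Press, 1991, 33--48.

\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in: Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

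\bibitem{Dob} E.~Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{GG} Z.~Gao and K.~Gu, \emph{Uniformity in rational torsion and small points on abelian varieties}, arXiv:2608.22285.

\bibitem{HS} M.~Hindry and J.~H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{IMSSS} P.~Ingram, V.~Mah\'e, J.~H. Silverman, K.~E. Stange and M.~Streng, \emph{Algebraic divisibility sequences over function fields}, J. Aust. Math. Soc. \textbf{92} (2012), 99--126.

\bibitem{KM} N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, Princeton University Press, 1985.

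\bibitem{LY} N.~Looper and J.~W. Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

\bibitem{Nas} B.~Naskr\k{e}cki, \emph{Divisibility sequences of polynomials and heights estimates}, New York J. Math. \textbf{22} (2016), 989--1020.

\bibitem{NS} B.~Naskr\k{e}cki and M.~Streng, \emph{Primitive divisors of elliptic divisibility sequences over function fields with constant $j$-invariant}, arXiv:1904.12393.

\bibitem{NN} K.-H. Nguyen-Dang and Q.-K. Nguyen, \emph{Remarks on a theorem of Silverman}, arXiv:2607.09002.

\bibitem{Ogg} A.~P. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France \textbf{102} (1974), 449--462.

\bibitem{Poo} B.~Poonen, \emph{Gonality of modular curves in characteristic $p$}, Math. Res. Lett. \textbf{14} (2007), 691--701.

\bibitem{Rei} I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.

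\bibitem{SB} N.~I. Shepherd-Barron, \emph{Unstable vector bundles and linear systems on surfaces in characteristic $p$}, Invent. Math. \textbf{106} (1991), 243--262.

\bibitem{Shi} T.~Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli \textbf{39} (1990), 211--240.

\bibitem{Sil88} J.~H. Silverman, \emph{Wieferich's criterion and the $abc$-conjecture}, J. Number Theory \textbf{30} (1988), 226--237.

\bibitem{Sil24} J.~H. Silverman, \emph{A Lehmer-type lower bound for the canonical height on elliptic curves over function fields}, arXiv:2402.14771.

\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Grad. Texts in Math. 254, Springer, 2009.

\bibitem{Ter} H.~Terakawa, \emph{The $d$-very ampleness on a projective surface in positive characteristic}, Pacific J. Math. \textbf{187} (1999), 187--199.

\bibitem{UV} D.~Ulmer and J.~F. Voloch, \emph{New unlikely intersections on elliptic surfaces}, arXiv:2508.06680.

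\bibitem{Vol} J.~F. Voloch, \emph{Explicit $p$-descent for elliptic curves in characteristic $p$}, Compositio Math. \textbf{74} (1990), 247--258.

\end{thebibliography}

\end{document}
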